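# Stable crossing of the Big Bang singularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravity coupled to one scalar field admits solutions that cross the Big Bang singularity and stay regular under all small anisotropic and inhomogeneous perturbations. We construct a disformal frame in which the action is regular at the singularity and the homogeneous solution is Minkowski space. In this frame the nonlinear initial value problem is well posed across the Big Bang, without any symmetry assumption. No tuning is needed: the potential only has to be negative and sufficiently steep near the singularity. For Wetterich's family of models this condition is also necessary, and no Weyl frame can replace the disformal one. The results are classical. The crossing does not preserve the quantum vacuum.

---

A singular metric need not signal a singular theory. The singularity may come from the choice of fields and be absent in another frame [1–4]. Wetterich [1] has given a simple example, see also ref. [2]. A scalar field passes linearly through zero in flat space, and the Einstein frame displays this as a Big Crunch followed by a Big Bang. He found two limitations: the crossing needs a tuning of parameters, and the neighboring anisotropic solutions are singular. He left open whether disformal transformations can remove these anisotropic singularities.

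Other continuations through the singularity have been obtained for homogeneous cosmologies, by field reparametrizations [3], in shape space [5], or by regularizing the Friedmann equations [6]. A disformal frame has been used for a homogeneous bounce at finite scale factor [7]. Inhomogeneous solutions with a regular Weyl frame exist, but their free data reduce to the three-metric [8]. Generic inhomogeneous solutions have been joined across a singularity by scattering maps [9], which are supplied in addition to the field equations. It is also known that a steep negative ("ekpyrotic") potential, or an ultra-stiff fluid, makes the singularity isotropic [10,11]. Beyer, Garfinkle, Isenberg and Oliynyk [12] recently proved nonlinear stability of the flat ekpyrotic singularity for exponential potentials. These last results concern one side of the singularity only.

In this note we give a covariant action that is regular at the Big Bang and equivalent to Einstein gravity with a scalar field on both sides of it. We prove that its field equations carry an open set of initial data through the singularity, with all three propagating degrees of freedom. We know of no earlier action with this property. We also determine exactly which of the models of ref. [1] admit such a crossing.

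## 1. Crossing Big Bang model

*Einstein frame.* In signature $(-+++)$ the models of ref. [1] read

$$
S=\int\!\sqrt{-g_{\rm s}}\,\Big\{\frac{\chi^2}{2}R_{\rm s}-\frac{B-6}{2}\,\partial^\mu\chi\,\partial_\mu\chi-V_0\Big\},\qquad B>0 . \tag{1}
$$

We set the Planck mass to one. With $g_{\rm E}=\chi^2g_{\rm s}$ and $\varphi=\sqrt B\ln|\chi|$ one has

$$
S=\int\!\sqrt{-g_{\rm E}}\,\Big\{\frac12R_{\rm E}-\frac12\partial^\mu\varphi\,\partial_\mu\varphi-V(\varphi)\Big\}, \tag{2}
$$

where $V=V_0e^{-4\varphi/\sqrt B}$. The crossing solution of ref. [1] has $B=4$ and $V_0>0$. We take instead

$$
V_0=-\mu^4,\qquad 0<B<\frac83,\qquad n\equiv\frac{2B}{8-3B}>0 . \tag{3}
$$

*Regular frame.* We introduce a metric $g_{\mu\nu}$ and a scalar $\sigma$ with timelike gradient, $X=-g^{\mu\nu}\partial_\mu\sigma\partial_\nu\sigma>0$, by

$$
g_{{\rm E}\,\mu\nu}=|\sigma|^n\Big(g_{\mu\nu}+\frac{\partial_\mu\sigma\partial_\nu\sigma}{X}\Big)-|\sigma|^{3n}X^{-\sigma}\,\partial_\mu\sigma\partial_\nu\sigma,
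\qquad
\chi^4=\frac{2\mu^4}{n}|\sigma|^{3n+2}. \tag{4}
$$

This disformal transformation [13] is invertible for either sign of $\sigma$ and singular at $\sigma=0$. In sect. 2 we show that, up to a total derivative, it turns the action into

$$
S=\frac12\int\!\sqrt{-g}\,\Big\{X^{\frac{\sigma-1}{2}}\Big[K_{\mu\nu}K^{\mu\nu}-K^2+2n\,b\sqrt X\,K+n\,b^2X\Big]+|\sigma|^{2n}X^{\frac{1-\sigma}{2}}\,{}^{(3)}\!R\Big\},
\qquad b=\frac{X^{-\sigma/2}-1}{\sigma}. \tag{5}
$$

Here $K_{\mu\nu}$ and ${}^{(3)}\!R$ are the extrinsic and intrinsic curvature of the surfaces of constant $\sigma$. The action (5) belongs to the beyond-Horndeski class [14].

The function $b$ is analytic at $\sigma=0$, where it equals $-\frac12\ln X$. For integer $n$, for example $B=n=2$, the whole action is analytic. The kinetic term of the gravitons does not vanish at $\sigma=0$, in contrast to eq. (1) at $\chi=0$. What vanishes is their speed, a quantity that disformal transformations are known to change [15].

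*Crossing the singularity.* The action (5) has the solution

$$
g_{\mu\nu}=\eta_{\mu\nu},\qquad \sigma=\tau , \tag{6}
$$

with $\tau$ the Minkowski time. In the Einstein frame the scale factor is $|\tau|^{n/2}$, so that $\tau=0$ separates a Big Crunch from a Big Bang.

There are now anisotropic crossing solutions as well. For constants $s_i$ with $\sum s_i=0$ and $\omega^2=\sum s_i^2/n$, the field equations (15)–(18) below are solved for $|\omega\tau|<1$ by $\sigma=\tau$ and

$$
ds^2=-(1-\omega^2\tau^2)^{-1/\tau}d\tau^2+\sum_i\exp\Big(\frac{2s_i}{\omega}\arcsin\omega\tau\Big)dx_i^2 . \tag{7}
$$

This metric is analytic at $\tau=0$ and has nonzero shear there. We will show that general inhomogeneous solutions cross as well.

## 2. General potentials

The construction applies to the action (2) with any smooth potential such that, for $\varphi\to-\infty$,

$$
V<0,\qquad \lambda(\varphi)\equiv-\frac{\partial_\varphi V}{V}\to\lambda_0>\sqrt6 . \tag{8}
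$$

The models (3) have $\lambda=4/\sqrt B$.

*Reference solution.* For a flat Robertson–Walker solution let $\xi=d\varphi/d\ln a$ and $\varepsilon=\xi^2/2$. The field equations reduce to

$$
H^2=\frac{V}{3-\varepsilon},\qquad \frac{d\xi}{d\varphi}=\frac{(\xi-\lambda)(\xi^2-6)}{2\xi}. \tag{9}
$$

Start at sufficiently negative $\varphi$ with $\xi>\sqrt6$. As $\varphi$ decreases, $\xi$ is driven towards $\lambda(\varphi)$ at a rate bounded from below. Hence $\xi\to\lambda_0$ and $a\to0$. We fix one such solution and call its scalar field $\bar\varphi$.

We use harmonic time, $d\tau=dt/a^3$, denote $\tau$-derivatives by primes, and put $\mathcal H=a'/a$. Then

$$
\mathcal H'=a^6V=(3-\varepsilon)\mathcal H^2,\qquad \bar\varphi'^2=6\mathcal H^2-2\mathcal H',\qquad \bar\varphi''=-a^6\partial_\varphi V . \tag{10}
$$

Thus $d\ln\mathcal H/d\ln a=3-\varepsilon$ and $(1/\mathcal H)'=\varepsilon-3\to\lambda_0^2/2-3>0$. It follows that $1/\mathcal H$ vanishes at the singularity, and that this happens at a finite time, which we call $\tau=0$. Define

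$$
c=a^2,\quad m=2\tau\mathcal H,\quad \ell=-2\tau^2\mathcal H',\quad \theta=-\frac{\tau\bar\varphi''}{\bar\varphi'},\quad \Phi^2=\tau^2\bar\varphi'^2=\ell+\tfrac32m^2 . \tag{11}
$$

Near $\tau=0$ one has $\ell=m^2(\varepsilon-3)/2$ and $\theta=\lambda\ell/(m\xi)$. All functions (11) therefore have limits for $\tau\to0$,

$$
c\to0,\qquad m,\ell\to n=\frac{4}{\lambda_0^2-6},\qquad \theta\to1 .
$$

Let $(0,\tau_*)$ be an interval on which the solution exists with $\bar\varphi'>0$. We extend $a$ and $\bar\varphi$ as even functions of $\tau$. The functions (11) are then continuous on $I=(-\tau_*,\tau_*)$ and smooth for $\tau\ne0$, with $\Phi^2>0$. For the models (3) we choose $a=|\tau|^{n/2}$, so that $m=\ell=n$, $\theta=1$ and $I=\mathbb R$.

*Regular action.* Generalize eq. (4) by replacing $|\sigma|^n$ with $a^2(\sigma)$ and setting $\varphi=\bar\varphi(\sigma)$. In the gauge $\sigma=\tau$, let $\mathcal N=X^{-1/2}$ and $\gamma_{ij}$ be the lapse and spatial metric of $g$. The Einstein frame has the same shift, spatial metric $a^2\gamma_{ij}$, and lapse $a^3\nu$, where

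$$
\nu=\mathcal N^{\,\tau}=1+\tau b . \tag{12}
$$

Since $\partial b/\partial\ln\mathcal N=\nu>0$, we may use $b$ in place of $\mathcal N$, also at $\tau=0$.

Let $k_{ij}=\mathcal NK_{ij}$, with trace $k$. From now on $\nabla$, $R$, $R_{ij}$ and $G_{ij}$ refer to $\gamma$, which also raises indices. The mixed extrinsic curvature in the Einstein frame is $(k^i{}_j+\mathcal H\delta^i_j)/(a^3\nu)$. With eq. (10), the ADM Lagrangian of the action (2) becomes $\sqrt\gamma$ times

$$
\frac{k_{ij}k^{ij}-k^2}{2\nu}-\frac{2\mathcal Hk}{\nu}-\mathcal H'\Big(\nu+\frac1\nu\Big)+\frac{\nu c^2}{2}R . \tag{13}
$$

We add $\sqrt\gamma\,(2\mathcal Hk+2\mathcal H')$, which equals $\partial_\tau(2\mathcal H\sqrt\gamma)$ up to a spatial divergence. This boundary term is the long-wavelength Hamilton–Jacobi function of ref. [16]. The singular terms combine to $2\mathcal Hk(\nu-1)/\nu-\mathcal H'(\nu-1)^2/\nu$, and eq. (12) cancels their poles:

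$$
S=\int d\tau\,d^3x\sqrt\gamma\,\Big(L+\frac{\nu c^2}{2}R\Big),\qquad
L=\frac{k_{ij}k^{ij}-k^2+2mkb+\ell b^2}{2\nu}. \tag{14}
$$

For the models (3) this is eq. (5).

For $\tau\neq0$, varying the action (14) is equivalent to varying the action (2) with respect to $g_{\rm E}$. The scalar field equation follows from the Bianchi identity, since $\partial_\mu\varphi\ne0$.

*Field equations.* The momentum conjugate to $\gamma_{ij}$ is $\frac12\sqrt\gamma\,p^{ij}$, with $\nu p^{ij}=k^{ij}+(mb-k)\gamma^{ij}$. For zero shift the Hamiltonian density is $\sqrt\gamma$ times

$$
\frac\nu2\,\mathcal E+\frac m2\,b\,p-\frac{\Phi^2b^2}{2\nu},\qquad \mathcal E=p_{ij}p^{ij}-\tfrac12p^2-c^2R,\qquad p=\gamma_{ij}p^{ij}.
$$

Variation of $b$ gives $b(2+\tau b)/\nu^2=y$, with $y$ defined below. For $\tau y<1$ the unique solution with $\nu>0$ is

$$
y=\frac{mp+\tau\mathcal E}{\Phi^2},\qquad \nu=(1-\tau y)^{-1/2},\qquad b=\frac{\nu^2y}{1+\nu}. \tag{15}
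$$

The remaining equations are

$$
\partial_\tau\gamma_{ij}=2k_{ij},\qquad k_{ij}=\nu\big(p_{ij}-\tfrac12p\gamma_{ij}\big)+\tfrac12mb\,\gamma_{ij}, \tag{16}
$$

$$
\partial_\tau p^{ij}=-kp^{ij}-2k^i{}_rp^{rj}+L\gamma^{ij}+c^2\big(\nabla^i\nabla^j\nu-\gamma^{ij}\Delta\nu-\nu G^{ij}\big), \tag{17}
$$

$$
\mathcal M_j\equiv\nabla_ip^i{}_j=0 . \tag{18}
$$

None of them is singular at $\tau=0$. By invariance under spatial diffeomorphisms, eqs. (15)–(17) imply $\partial_\tau(\sqrt\gamma\,\mathcal M_j)=0$ identically.

*Crossing solutions.* Let space be a closed three-manifold $\Sigma$. By *data* we mean a smooth pair $U=(\gamma_{ij},p^{ij})$ on $\Sigma$ with $\gamma>0$ and $\mathcal M=0$. A *solution* is a continuously differentiable map from a time interval to $C^\infty(\Sigma)$, with $\gamma>0$ and $\tau y<1$, which obeys eqs. (15)–(18). The main result is the following.

**Theorem.** *Let $V$ obey condition (8).*

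*(i) For arbitrary data at $\tau=0$ there is a unique solution on some interval $[-T,T]$.*

*(ii) Let $\bar U$ be a solution on $[\tau_1,\tau_2]\subset I$ with $\tau_1<0<\tau_2$. All data at $\tau_1$ in a $C^\infty$-neighborhood of $\bar U(\tau_1)$ have a unique solution on $[\tau_1,\tau_2]$. It depends continuously on the data.*

*(iii) For the models (3) the curvature tensor of $g$ is continuous at $\tau=0$. The metric $g$ is of class $C^{r+1}$ for every integer $0\le r<2n$, and of class $C^\infty$ if $n$ is an integer.*

Part (ii) applies in particular to the flat solution (6) on a torus. Giving the data on a surface of constant $\varphi$ is only a choice of gauge.

Each of these solutions is singular in the Einstein frame, where the volume element vanishes at $\tau=0$ and

$$
R_{\rm E}=-\frac{\Phi^2\nu^{-2}+2\ell}{\tau^2a^6}\to-\infty .
$$

The twelve components of $U$, less three constraints and three coordinate choices, leave six free functions. These describe two gravitons and one scalar. No degree of freedom has been removed in order to achieve the crossing.

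## 3. Inhomogeneous solutions

We now prove the theorem. Write eqs. (15)–(17) as

$$
\partial_\tau U=\mathcal F(\tau,U). \tag{19}
$$

Here $\mathcal F$ is a smooth function of the position and of the spatial derivatives of $U$ up to order four. It is continuous in $\tau$, together with all its derivatives in the other arguments.

Equation (19) is regular in time but loses spatial derivatives. We derive a second form that loses no derivatives but has coefficients $\sim1/\tau$, and then combine the two. The covariant derivative $D$ and the Sobolev norms $\|\cdot\|_s$ refer to a fixed metric $\mathring\gamma$ on $\Sigma$.

*Hyperbolic form.* Let $\tau\ne0$, and do not yet impose $\mathcal M=0$. Equation (19) is equivalent to the tangential and normal–normal components of Einstein's equation. These give

$$
\partial_\tau\Big[\frac{\sqrt\gamma}{\nu}\big(k^i{}_j+\mathcal H\delta^i_j\big)\Big]=\sqrt\gamma\,\big[c^2(\nabla^i\nabla_j\nu-\nu R^i{}_j)+\nu\mathcal H'\delta^i_j\big]. \tag{20}
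$$

The normal–tangential components of Einstein's equation are violated by $a^{-3}\mathcal M_j$. The contracted Bianchi identity therefore yields the scalar field equation with a source,

$$
\partial_\tau\ln\nu=k+\theta\,\frac{\nu^2-1}{\tau}-\frac{\tau^2c^2\nu}{\Phi^2}\nabla^i(\nu^2\mathcal M_i). \tag{21}
$$

With $v_j=\partial_j\ln\nu$, the definition of $p^{ij}$ gives

$$
\nu\mathcal M_j=\nabla_ik^i{}_j-\partial_jk-v_i(k^i{}_j-k\delta^i_j)+\frac m\tau v_j . \tag{22}
$$

Let $\simeq$ denote equality up to terms linear in $\mathcal M$ and its spatial derivatives. All terms omitted in this way have coefficients that stay bounded for $\tau\to0$. Equations (20) and (21) imply

$$
\begin{aligned}
\tau\,\partial_\tau b&\simeq\nu k-b+\theta\nu b(2+\tau b),\\
\partial_\tau k^i{}_j&\simeq c^2\nu(\nabla^i\nabla_j\nu-\nu R^i{}_j)+b(2+\tau b)\Big[\theta k^i{}_j+\frac{\theta m-\ell}{2\tau}\delta^i_j\Big].
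\end{aligned}\tag{23}
$$

Adapting the variables of ref. [17], we define

$$
d_{qij}=\tfrac12D_q\gamma_{ij},\quad \Gamma_j=\gamma^{qr}(2d_{qrj}-d_{jqr}),\quad Z_j=\Gamma_j-v_j,\quad f_{qij}=d_{qij}-\gamma_{q(i}Z_{j)} .
$$

The linear map from $(d,v)$ to $Q=(f,Z)$ is invertible. A star will denote a contraction with coefficients smooth in $\gamma$, and $\mathring R$ the curvature of $\mathring\gamma$. The standard expression

$$
R_{ij}=-\gamma^{qr}D_qd_{rij}+D_{(i}\Gamma_{j)}+d*d+\gamma*\mathring R
$$

gives

$$
\nu^{-1}\nabla_i\nabla_j\nu-R_{ij}=\gamma^{qr}D_qf_{rij}+Q*Q+\gamma*\mathring R . \tag{24}
$$

We also have

$$
\partial_\tau d_{qij}=D_qk_{ij},\qquad \partial_\tau\Gamma_j=2\nabla_ik^i{}_j-\partial_jk+k*d,\qquad \partial_\tau v_j\simeq\partial_jk+\frac{2\theta\nu^2}{\tau}v_j .
$$

By eq. (22) the derivatives of $k_{ij}$ cancel in $\partial_\tau Z$, and we obtain

$$
\begin{aligned}
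\partial_\tau Z_j&\simeq-\frac{2(m+\theta\nu^2)}{\tau}v_j+k*Q,\\
\partial_\tau f_{qij}&\simeq D_qk_{ij}+\frac{2(m+\theta\nu^2)}{\tau}\gamma_{q(i}v_{j)}+k*Q .
\end{aligned}\tag{25}
$$

Now put $W=(\gamma_{ij},\,b,\,k_{ij},\,cf_{qij},\,cZ_j)$ and use $c'/c=m/\tau$. Equations (16) and (23)–(25) take the form

$$
\partial_\tau W=c\,\mathcal A^q(\tau,W)D_qW+\frac1\tau\,\mathcal G(\tau,x,W)+\rho , \tag{26}
$$

with $\rho=0$ for solutions. The function $\mathcal G$ is smooth in $(x,W)$, with bounds uniform in $\tau$ on compact sets where $\gamma>0$ and $\nu>0$.

The only derivative terms are $c\nu^2\gamma^{qr}D_q(cf_{rij})$ in the equation for $k_{ij}$, and $cD_qk_{ij}$ in the equation for $cf_{qij}$. The system is therefore symmetric hyperbolic. Its symmetrizer $\mathcal S$ contracts the first index of $cf$ with $\nu^2\gamma^{qr}$, and all other indices with $\mathring\gamma$.

Two further properties will be used.

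- $W$ is a regular function of $U$ and its derivatives up to order three. Conversely, $U$ is a regular algebraic function of $W$.
- The derivation consists of identities in which $\mathcal F$ is substituted for $\partial_\tau U$. Hence eq. (26) holds for an arbitrary family $U(\tau)$, with $\rho$ linear in $\partial_\tau U-\mathcal F$, in $\mathcal M$, and in their spatial derivatives. The coefficients in $\rho$ are bounded for $\tau\to0$.

*Energy estimates.* Define $E_s^2=\sum_{j\le s}\int\mathcal S(D^jW,D^jW)$ for $s\ge3$. We use the standard Moser and commutator inequalities [18]. Suppose that a solution has $W$ bounded in $C^1$, with $\gamma$ and $\nu$ bounded from below. Then

$$
\big\|D^s\mathcal G-\partial_W\mathcal G\,D^sW\big\|_0\le C_s\big(1+\|W\|_{s-1}\big).
$$

The derivative terms in eq. (26) and the time derivative of $\mathcal S$ contribute at most $C_sE_s$. Therefore

$$
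|\partial_\tau E_s|\le\Big(\frac{A_0}{|\tau|}+C_s\Big)E_s+\frac{C_s}{|\tau|}\big(1+\|W\|_{s-1}\big),
$$

where $A_0$ is fixed by the supremum of $\partial_W\mathcal G$. Interpolation gives $C_s\|W\|_{s-1}\le E_s+C_s'\|W\|_0$. Hence

$$
|\partial_\tau E_s|\le\Big(\frac{A}{|\tau|}+C_s\Big)E_s+\frac{C_s}{|\tau|},\qquad A=A_0+1 . \tag{27}
$$

The essential point is that $A$ does not depend on $s$.

Next let $W$ belong to a solution, and let $\tilde W$ obey eq. (26) with remainder $\rho$. Subtracting the two equations, the energy $\delta E_s$ of $W-\tilde W$ satisfies

$$
|\partial_\tau\,\delta E_s|\le\frac{C}{|\tau|}\,\delta E_s+C\|\rho\|_s . \tag{28}
$$

Here $C$ depends only on $s$, on bounds for $\|W\|_s$ and $\|\tilde W\|_{s+1}$, and on the lower bounds for $\gamma$ and $\nu$.

At a time $\tau_0\ne0$, data with $\tau_0y<1$ define Einstein-frame data that obey all constraints. Smooth constrained data for Einstein's equation with a scalar field and a smooth potential have a smooth local development [19]. Near the initial surface the gradient of $\varphi$ is timelike, so our coordinates can be introduced. This gives local existence.

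By eq. (27), a solution can be continued at $\tau\neq0$ as long as $W$ stays bounded in $C^1$ and $\gamma$, $\nu$ stay bounded from below. Equation (28) gives uniqueness and continuous dependence on compact intervals that exclude $\tau=0$.

In the next two steps $\mathcal B$ is a set of data that is bounded in every Sobolev norm, with a uniform lower bound on $\gamma$. All constants depend on $\mathcal B$, but not on the initial time.

*Evolution towards the crossing.* We claim that there is $T>0$ with the following property. For $0<|\tau_0|\le T$ and $U(\tau_0)\in\mathcal B$, the solution extends up to and including $\tau=0$, with uniform bounds on all $\|U\|_s$. The argument lets the high norms grow and interpolates, as in ref. [20].

Assume $\|U-U(\tau_0)\|_{C^4}\le\kappa$, with $\kappa$ so small that $\gamma$ stays uniformly positive. For small $T$ one has $|\tau y|\le\frac12$, and $W$ is bounded in $C^1$. Integrating eq. (27) gives

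$$
\|U\|_s\le C_s|\tau|^{-A}\qquad\text{for all } s .
$$

Interpolation with the bounded norm $\|U\|_0$ yields $\|U\|_{s_1}\le C|\tau|^{-As_1/s}$. Since $A$ is independent of $s$, we can choose $s\ge2As_1$. Thus every Sobolev norm is bounded by a multiple of $|\tau|^{-1/2}$.

We now use the regular equation (19). Moser's inequality gives

$$
\|\partial_\tau U\|_s\le C_s\big(1+\|U\|_{s+4}\big)\le C_s'|\tau|^{-1/2},
$$

which is integrable. Therefore $\|U-U(\tau_0)\|_s\le2C_s'\sqrt T$.

For $s=6$ and small $T$ this improves the assumed $C^4$ bound to $\kappa/2$. The assumption therefore persists, and the solution exists until $\tau=0$. The estimate for general $s$ shows that it converges there in $C^\infty$, with uniform bounds.

*Evolution away from the crossing.* We claim that there is $T>0$ such that, for $0\le\delta<T$ and $U_0\in\mathcal B$, a solution with $U(\delta)=U_0$ exists on $[\delta,T]$, with uniform bounds on all $\|U\|_s$. Negative times are treated in the same way. As in Fuchsian analysis [21], we compare with approximate solutions.

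Let first $\delta>0$, so that an exact local solution $U$ exists. Define

$$
U_{J+1}(\tau)=U_0+\int_\delta^\tau\mathcal F\big(t,U_J(t)\big)\,dt ,\qquad J=0,1,\dots
$$

For each $J$ these iterates exist up to a time independent of $\delta$, and are bounded in all Sobolev norms. By induction,

$$
\partial_\tau U_J-\mathcal F(\tau,U_J)=O\big((\tau-\delta)^J\big)
$$

in every Sobolev norm. Since eq. (19) conserves $\sqrt\gamma\,\mathcal M$ identically, $\partial_\tau(\sqrt\gamma\,\mathcal M)$ evaluated on $U_J$ is linear in this error. It follows that $\mathcal M(U_J)=O((\tau-\delta)^{J+1})$. The variables $W_J$ built from $U_J$ thus obey eq. (26) with

$$
\|\rho\|_s\le C_{s,J}\,\tau^J,\qquad W_J(\delta)=W(\delta).
$$

Fix $s\geq3$ and a small $\kappa$. Assume

$$
\|W_J-W_0\|_{s+1}\le\kappa,\qquad \|W-W_J\|_s\le\kappa .
$$

The constant $C$ in eq. (28), with $\tilde W=W_J$, then does not depend on $J$. Choose $J>C$. The first assumption holds up to some time independent of $\delta$. Equation (28) gives

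$$
\delta E_s(\tau)\le C\,C_{s,J}\int_\delta^\tau\Big(\frac\tau t\Big)^{C}t^J\,dt\le C'\tau^{J+1}.
$$

This improves the second assumption for $\tau\le T_s$, with $T_s>0$ independent of $\delta$. The solution therefore exists on $[\delta,T_s]$, with $\|W\|_s$ uniformly bounded.

Put $T=T_3$. Since $H^3\subset C^1$, eq. (27) holds on $[\delta,T]$. If $T_s<T$, it extends the bound on $\|W\|_s$ from $\max(\delta,T_s)$ to $T$. This proves the claim for $\delta>0$.

Now let $\delta\to0$ with $U_0$ fixed. By eq. (19) the time derivatives are uniformly bounded too. The Arzelà–Ascoli theorem provides a subsequence that converges in $C^\infty(\Sigma)$, locally uniformly on $(0,T]$. Its limit obeys the same bounds, the constraint, and the integral form of eq. (19) with $U(0)=U_0$. This proves the claim for $\delta=0$, and the existence statement in part (i).

*Uniqueness.* Let $U$ and $\tilde U$ be solutions that agree at $\tau=0$, and consider $\tau>0$. Equation (19) gives

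$$
\|U-\tilde U\|_s(\tau)\le C_s\int_0^\tau\|U-\tilde U\|_{s+4}\,dt .
$$

By iteration, the difference vanishes faster than any power of $\tau$ in every norm. Equation (28) with $\rho=0$ gives

$$
\delta E_3(\tau)\le(\tau/\delta)^C\,\delta E_3(\delta),
$$

and the right-hand side tends to zero for $\delta\to0$. Hence $U=\tilde U$. The same holds for $\tau<0$. Together with uniqueness away from $\tau=0$, this proves all uniqueness statements.

*Stability.* Consider data $U^{(j)}(\tau_1)$ that converge to $\bar U(\tau_1)$ in $C^\infty$. For each $\delta>0$ and large $j$, the solutions exist on $[\tau_1,-\delta]$ and converge there to $\bar U$. By a diagonal choice there are $\delta_j\to0$ such that the $C^\infty$-distance between $U^{(j)}$ and $\bar U$ tends to zero uniformly on $[\tau_1,-\delta_j]$.

In particular $U^{(j)}(-\delta_j)\to\bar U(0)$, so these data form a set $\mathcal B$ of the kind considered above. For large $j$ the first claim continues the solutions to $\tau=0$ with uniform bounds. Since $\delta_j\to0$, one has $U^{(j)}(0)\to\bar U(0)$.

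The second claim continues them to a fixed time $T>0$, again with uniform bounds. Every limit of a subsequence is a solution with data $\bar U(0)$, and so equals $\bar U$. Equation (28) then carries existence and convergence from $T$ to $\tau_2$. The $C^\infty$ topology is metrizable, so this statement about sequences proves part (ii).

*Differentiability.* For the models (3), $\mathcal F$ depends explicitly on time only through $\tau$ and $c^2=|\tau|^{2n}$. The latter is $C^r$ for $r<2n$, and smooth for integer $n$. By induction on eq. (19), $U$ is then $C^{r+1}$ in time.

The lapse $\mathcal N$ and $k_{ij}$ are smooth functions of $\tau$, of $\tau c^2$, and of $U$ and its spatial derivatives. Since $\tau c^2$ is $C^{r+1}$, so are they. The case $r=0$ shows that $\partial_\tau k_{ij}$ and $\partial_\tau\mathcal N$ are continuous for every $n>0$. The curvature of $g$ contains no higher time derivatives. This proves part (iii) and completes the proof. ∎

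## 4. Obstructions to crossing

We next show that neither the disformal term nor the restriction on the potential can be dropped. Consider any frame of the form

$$
g_{{\rm E}\,\mu\nu}=\Omega^2\hat g_{\mu\nu}+\Theta\,\partial_\mu\hat\sigma\partial_\nu\hat\sigma,\qquad \varphi=\varphi(\hat\sigma), \tag{29}
$$

with arbitrary functions $\Omega>0$ and $\Theta$. Weyl frames have $\Theta=0$. The surfaces of constant $\varphi$ and their normal lines are the same for both metrics, and the induced metrics differ by the factor $\Omega^2$.

We call a singularity regular in this frame if two conditions hold along the normal lines. The induced metric of $\hat g$ has a positive definite limit, and the extrinsic curvature stays bounded. Both hold for the solutions of the theorem in the frame of sect. 2. They also hold whenever $\hat g$ extends as a $C^1$ Lorentzian metric and $\hat\sigma$ as a $C^2$ function with timelike gradient.

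*Weyl frames.* Take a solution of the theorem whose traceless part $k^{\rm tf}$ of $k^i{}_j$ is nonzero at some point of the crossing surface. In any Weyl frame,

$$
\hat g=\psi^2\big(-c^2\nu^2d\tau^2+\gamma_{ij}dx^idx^j\big)
$$

for some $\psi>0$. The first condition forces $\psi$ to have a finite nonzero limit. The traceless extrinsic curvature $k^{\rm tf}/(\psi c\nu)$ then diverges, since $c\to0$. Thus no Weyl frame is regular for a solution with shear at the crossing.

*Other potentials.* Suppose that, for the values of $\varphi$ taken near the singularity, either

$$
\text{(a)}\quad V\ge0,\qquad\text{or}\qquad\text{(b)}\quad V<0,\ \ |\partial_\varphi V|\le\sqrt6\,|V| . \tag{30}
$$

We show that no Bianchi I singularity with shear is regular in any frame (29). That Weyl transformations leave the anisotropy unchanged was noted in ref. [3].

In harmonic time an expanding Bianchi I solution reads

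$$
ds_{\rm E}^2=-a^6d\tau^2+a^2\sum_ie^{2s_i\tau}dx_i^2,
$$

with constants $s_i$ that sum to zero and do not all vanish. The field equations give

$$
\mathcal H'=a^6V,\qquad \varphi'^2=6\mathcal H^2-2a^6V-\sum s_i^2 .
$$

In case (a), $\mathcal H$ cannot vanish and does not increase towards the past. Both $\mathcal H$ and $|\varphi'|\le\sqrt6\,\mathcal H$ are therefore bounded in the past.

In case (b), put $P=-a^6V=-\mathcal H'>0$. Then $\mathcal H$ stays positive in the past, and

$$
\sqrt6\,|\varphi'|\le6\mathcal H\sqrt{1+P/(3\mathcal H^2)}\le6\mathcal H+P/\mathcal H .
$$

This implies

$$
(\ln P)'\ge6\mathcal H-\sqrt6\,|\varphi'|\ge-P/\mathcal H=(\ln\mathcal H)' .
$$

Thus $P/\mathcal H$ is bounded in the past, and $\mathcal H$, $P$ and $\varphi'$ grow at most exponentially.

In both cases $\ln a$ and $\varphi$ remain finite at every finite past time. The singularity lies at $\tau=-\infty$. The ratio of the lengths of two coordinate axes, $e^{(s_i-s_j)\tau}$, is the same in all frames (29). For some pair it tends to zero, so the induced metric cannot have a positive definite limit.

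Every flat Robertson–Walker solution has Bianchi I solutions with shear arbitrarily close to it. Every model (1) outside the range (3) obeys one of the conditions (30). Combining this with the theorem, we obtain a sharp criterion:

> *A model (1) admits a stable crossing of a flat Robertson–Walker singularity in some disformal frame if and only if $V_0<0$ and $B<8/3$.*

This answers the question left open in ref. [1]. For the model studied there, with $B=4$ and $V_0>0$, no transformation (29) removes the anisotropic singularities. In the range (3) the single transformation (4) removes them, together with the singularities of all nearby inhomogeneous solutions.

## 5. Primordial fluctuations

For the models (3), the standard quadratic action [22] for gravitons $h_{ij}$ and the comoving curvature perturbation $\zeta$ becomes

$$
S_2=\int d\tau\,d^3x\,\Big\{\frac18\big[h_{ij}'^2-|\tau|^{2n}(\partial h_{ij})^2\big]+\frac8B\big[\zeta'^2-|\tau|^{2n}(\partial\zeta)^2\big]\Big\}.
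$$

Both kinetic terms are positive and constant. A mode with wave number $q$ obeys $u''+q^2|\tau|^{2n}u=0$. With $\alpha=1/(2n+2)$ and $z=q|\tau|^{n+1}/(n+1)$, two independent solutions are

$$
u_1=\sqrt{|\tau|}\,J_{-\alpha}(z),\qquad u_2={\rm sgn}(\tau)\sqrt{|\tau|}\,J_\alpha(z).
$$

At the crossing $u_1$ tends to a constant and $u_2\sim\tau$. The retarded propagator of each mode is finite there, unlike the graviton propagator in ref. [1].

The vacuum is nevertheless not preserved. The combination $u_1+e^{-i\pi\alpha}u_2$ equals

$$
\begin{aligned}
&i\sin(\pi\alpha)\sqrt{|\tau|}\,H^{(1)}_\alpha(z)&&\text{for }\tau<0,\\
&\sqrt\tau\,\big[e^{-i\pi\alpha}H^{(2)}_\alpha(z)+\cos(\pi\alpha)H^{(1)}_\alpha(z)\big]&&\text{for }\tau>0 .
\end{aligned}
$$

Positive frequency corresponds to $H^{(1)}$ before the crossing and to $H^{(2)}$ after it. An incoming Bunch–Davies vacuum thus acquires the occupation number $\cot^2(\pi\alpha)$, independently of $q$. This does not affect smooth classical data, but it is an ultraviolet problem for the quantum theory.

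Condition (8) leaves the later evolution free. Take any smooth $\varepsilon(\varphi)>0$ that is constant and larger than three for sufficiently negative $\varphi$. Define $H$ by $d\ln H/d\varphi=-\sqrt{\varepsilon/2}$ and put $V=(3-\varepsilon)H^2$. This potential obeys condition (8), and its reference solution undergoes slow-roll inflation wherever $\varepsilon$ is small and slowly varying. By part (ii) of the theorem, an open set of inhomogeneous universes contracts, crosses the singularity, and then follows any given finite stretch of this inflationary epoch.

## 6. Discussion

For steep negative potentials the Big Bang is a field singularity for an open set of solutions without symmetry. The regular frame has a single action for both sides of the crossing, and its field equations determine the continuation. Since $\gamma_{ij}$ and $p^{ij}$ simply pass through $\tau=0$, no junction condition has to be added.

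Both limitations found in ref. [1] are thereby removed at the classical level. Anisotropies and inhomogeneities stay finite in the full nonlinear theory. The tuning relation is replaced by the inequality $\lambda_0>\sqrt6$. Special parameter values still matter for the degree of smoothness: our action and solutions are infinitely differentiable for integer $n$, while any fixed finite order of differentiability holds on an open range of $B$.

The price is that all propagation speeds, measured with the regular metric, vanish on the crossing surface. Section 4 shows that a frame which keeps the Einstein light cones cannot be regular in the presence of shear. For integer $n$ the action at $\sigma<0$ is the analytic continuation of the one at $\sigma>0$. We have not shown that every other regular frame must lead to the same continuation. We have also not included further matter fields. Finally, a realistic model would need additional physics at high momenta to cut off the particle production found in sect. 5.
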